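# Full distribution of the ordering time in a freely expanding hard-point gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Jepsen gas of $N$ particles with random initial positions and velocities stops colliding at a finite ordering time $T_{\rm o}$. For sufficiently regular initial distributions, $T_{\rm o}/N^2$ is known to have a Fréchet limit. We determine the distribution of $T_{\rm o}$ on all time scales. We prove that $-\ln{\rm Prob}[T_{\rm o}\le T]\sim N I(T/N)$ uniformly in $T$, where $I$ is given explicitly by the ground-state energy of a Schrödinger operator whose potential well is the position distribution. For times of order $N$ or larger, this holds for every non-degenerate position distribution and every square-integrable velocity density. Under mild further conditions it holds for all $T\ge1$. We also show that the Fréchet law on the scale $N^2$ holds if and only if the positions have a finite mean and the velocities have a square-integrable density, which answers a question of Lega, Sethuraman and Young. For positions with tail index $\alpha<1$ the scale is $N^{1+1/\alpha}$, and not $N^{2/\alpha}$ as previously reported.

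## 1. Introduction

Point particles of equal mass that collide elastically on a line exchange their velocities. Their trajectories can therefore be assembled from those of free particles, which makes this system, the *Jepsen gas* [1], a standard testing ground for kinetic theory. When a finite gas expands into empty space, the collisions sort the velocities, and they cease altogether after an *ordering time* $T_{\rm o}$.

Sabhapandit, Bena and Majumdar [2] studied this time for independent initial positions with law $\psi$ and independent velocities with density $\phi$. By a term-by-term expansion they obtained

$$
\lim_{N\to\infty}{\rm Prob}[T_{\rm o}\le \tau N^2]=e^{-b/\tau},\qquad b=\langle D\rangle\int\phi^2(v)\,dv . \tag{1}
$$

Here $D=(X-X')_+$, the variables $X,X'$ are independent with law $\psi$, and $\langle\cdot\rangle$ denotes expectation. Lega, Sethuraman and Young [3] proved (1) for $\langle|X|^{3/2}\rangle<\infty$ and bounded continuous $\phi$. For $\langle|X|\rangle<\infty$ they proved tightness and asked whether (1) persists. They also stated Fréchet laws on the scale $N^2\ln N$ for Cauchy positions, and on the scale $N^{2/\alpha}$ for a position density with tail index $\alpha<1$.

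The probability that a random sample is ordered has been studied in other settings too. Deuschel and Zeitouni [4] related the event that $N$ independent points in the plane form an increasing chain to a variational problem. This corresponds here to a fixed time. Franke, Wergen and Krug [5] considered sequences with a linear trend, which correspond to equally spaced velocities, for weak and strong trends. Jeong, Dytso and Cardone [6] computed the probability that weak Gaussian noise changes the ranking of a sample, which corresponds to long times at fixed $N$.

These results leave two questions open.

1. What is the distribution of $T_{\rm o}$ between times of order $1$ and times of order $N^2$?
2. For exactly which initial distributions does (1) hold, and what replaces it for heavy-tailed positions?

To state the answers, let $X_1,\dots,X_N,V_1,\dots,V_N$ be independent. The position law $\psi$ is any probability measure other than a point mass. The velocities have a density $\phi$ unless stated otherwise. The ordering time is the last time at which two of the lines $X_i+V_it$, $t\ge0$, meet, and is zero if none do. We write $F_N(T)={\rm Prob}[T_{\rm o}\le T]$.

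The ground-state energy of $-d^2/dx^2-z\psi$ is

$$
E_0(z)=\inf\Big\{\int u'^2\,dx-z\int u^2\,d\psi\ :\ u\in H^1(\mathbb R),\ \int u^2dx=1\Big\}. \tag{2}
$$

From it we define

$$
P(z)=2\sqrt{-E_0(z)},\qquad G(z)=\int P\big(z\phi(v)\big)\,dv,\qquad I(s)=\max_{z>0}\big[1+\ln(sz)-sG(z)\big]. \tag{3}
$$

We also need

$$
w(p)=\langle1-e^{-pD}\rangle,\qquad W(r)=\int\phi(v)\,w\big(r\phi(v)\big)\,dv . \tag{4}
$$

Two conditions will be used, one for long times and one for short times.

**(A)** For some $\alpha\in(0,1]$ and $C<\infty$, one has $\int\phi^{1+\alpha}<\infty$ and $w(cp)\le Cc^\alpha w(p)$ for all $c\ge1$, $p>0$.

**(B)** The law $\psi$ has a bounded, almost everywhere continuous density, with essential supremum $\psi_{\max}$, and $\langle V^2\rangle<\infty$.

Since $w$ is concave, *(A) holds for every $\psi$ as soon as $\int\phi^2<\infty$*. Our main results, all for $N\to\infty$, are as follows.

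**(i) Times of order $N$.** For all $\psi$ and $\phi$, the function $I$ is finite, positive and continuous. If $T/N\to s\in(0,\infty)$, then $-N^{-1}\ln F_N(T)\to I(s)$.

**(ii) Longer times.** Under (A), for every $\varepsilon>0$,

$$
\sup_{T\ge\varepsilon N}\left|\frac{-\ln F_N(T)}{N\,I(T/N)}-1\right|\to0 . \tag{5}
$$

Moreover $I(s)\sim W(1/s)$ as $s\to\infty$, so that

$$
-\ln F_N(T)\sim N\,W(N/T)\qquad\text{whenever }T/N\to\infty. \tag{6}
$$

**(iii) Shorter times.** Under (B), put $\kappa=\psi_{\max}\big(\int\sqrt\phi\big)^2$. Then

$$
F_N(T)=\frac{(\kappa T)^N}{N!}\,e^{o(N)}\qquad\text{whenever }T\to\infty,\ T/N\to0, \tag{7}
$$

and $I(s)=-\ln(e\kappa s)+o(1)$ as $s\to0$. Under (A) and (B) together, (5) holds with the supremum over all $T\ge1$.

**(iv) Exact condition for the Fréchet law.** Let the velocities have any law without atoms. Suppose that $w(p)/p^\alpha\to a\in(0,\infty]$ as $p\to0$, for some $\alpha\in(0,1]$. Put $b_\alpha=a\int\phi^{1+\alpha}$, with $b_\alpha=\infty$ if the velocities have no density. Then for every $\tau>0$,

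$$
F_N\big(\tau N^{1+1/\alpha}\big)\to\exp(-b_\alpha\tau^{-\alpha}), \tag{8}
$$

where the limit is zero if $b_\alpha=\infty$. For $\alpha=1$ the hypothesis always holds, with $a=\langle D\rangle$. Hence (1) holds if $\langle|X|\rangle<\infty$ and $\phi\in L^2$, and in every other case $T_{\rm o}/N^2\to\infty$ in probability.

**(v) All limit laws.** Under (A),

$$
\sup_{T>0}\big|F_N(T)-[1-W(N/T)]^N\big|\to0. \tag{9}
$$

Some affine rescaling of $T_{\rm o}$ has a non-degenerate limit if and only if $W$ is regularly varying at $0$ with an index $\beta\in(0,1]$. The limit is then of Fréchet type with index $\beta$.

Section 2 establishes the properties of $I$ and gives examples. Section 3 proves (i) and (ii), and section 4 proves (iv) and (v). Section 5 contains concluding remarks. The estimates for a Poisson number of particles, on which these proofs rest, are in Appendices A and B. Appendix C proves (iii).

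## 2. The rate function

Label the particles so that $V_1<\dots<V_N$. The positions remain independent with law $\psi$ and, as noted in [2], $T_{\rm o}\le T$ exactly when

$$
V_{i+1}-V_i\ge (X_i-X_{i+1})_+/T,\qquad i=1,\dots,N-1. \tag{10}
$$

This describes a gas of hard rods in velocity space, in the external potential $-\ln\phi$. Unlike the classical rods of Tonks and Percus [7, 8], these have random, correlated lengths. The function $P(z)$ will turn out to be their pressure at fugacity $z$.

We begin with three inequalities. The functions $w$ and $W$ are concave and increasing, and vanish only at $0$. Hence

$$
\min(1,c)\le \frac{w(cp)}{w(p)}\le\max(1,c),\qquad\text{and likewise for }W. \tag{11}
$$

Condition (A) gives

$$
w(cp)\le C(1+c^\alpha)\,w(p)\qquad\text{for all }c\ge0. \tag{12}
$$

A translation of $\psi$ changes none of our quantities, so we take $0$ to be a median. Then ${\rm Prob}[X_\pm>x]\le2\,{\rm Prob}[D>x]$ for $x\ge0$, and therefore

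$$
\langle1-e^{-pX_\pm}\rangle\le2w(p). \tag{13}
$$

Throughout, $C$ denotes constants that depend only on $\psi$, $\phi$ and $\alpha$.

### The transfer operator

Let $K_p$ be the operator on $L^2(\psi)$ with kernel $e^{-p|x-y|/2}$. This kernel is an average of $e^{ik(x-y)}$ over a Cauchy law for $k$. Thus $K_p$ is an average of rank-one projections, and it is positive semidefinite with trace $1$.

The kernel is strictly positive, so by the Perron–Frobenius–Jentzsch theorem the largest eigenvalue $\lambda(p)$ is simple and has a positive eigenfunction. Being simple and isolated, $\lambda(p)$ is analytic in $p>0$. It is non-increasing, and

$$
\langle e^{-p|X-X'|/2}\rangle\le\lambda(p),\qquad \lambda(p)^2\le{\rm Tr}\,K_p^2=1-2w(p)<1 .
$$

In particular $\lambda(0+)=1$, and $p\mapsto p/\lambda(p)$ is a smooth bijection of $(0,\infty)$ with positive derivative.

The inverse of this bijection is $P$. This is the Birman–Schwinger principle (see [9]), and the same link between the kernel and a Schrödinger equation is familiar from solid-on-solid models [10]. To see it, give $H^1$ the squared norm $\int(u'^2+p^2u^2/4)$, whose reproducing kernel is $p^{-1}e^{-p|x-y|/2}$. The restriction map $R:H^1\to L^2(\psi)$ satisfies $RR^*=K_p/p$, so $\|R\|^2=\lambda(p)/p$. Thus $E_0(z)\ge-p^2/4$ if and only if $z\le p/\lambda(p)$, which means that

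$$
P(z)=z\,\lambda\big(P(z)\big). \tag{14}
$$

It follows that $P$ is smooth and $0<P(z)<z$.

Cutting a unit interval of $\psi$-mass $m>0$ into $\lceil p\rceil$ equal pieces gives ${\rm Prob}[|X-X'|\le1/p]\ge m^2/\lceil p\rceil$. Hence $\lambda(p)\ge1/(Cp)$ for $p\ge1$, and $P(z)\ge\sqrt z/C$ for large $z$.

Now put

$$
h(z)=1-\frac{P(z)}z\in(0,1),\qquad H(r)=\int\phi\,h(r\phi)\,dv=1-\frac{G(r)}r . \tag{15}
$$

The eigenvalues of $K_p$ are non-negative and sum to $1$, so $\lambda^2\le{\rm Tr}\,K_p^2\le\lambda^2+(1-\lambda)^2$. This gives $\lambda(1-\lambda)\le w\le1-\lambda$. Combining it with (11) and (14), we find, with no assumption on the tails of $\psi$,

$$
h(z)\sim w(z)\ \text{ as }z\to0,\qquad h(z)\le Cw(z)\ \text{ for all }z>0. \tag{16}
$$

Under (A), inequalities (11) and (12) show that $W/w$ lies between two positive constants. By (12), (16) and dominated convergence, $H(r)-W(r)=o(w(r))$. Therefore

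$$
H(r)\sim W(r)\qquad\text{as }r\to0. \tag{17}
$$

### Properties of $I$

Appendix A shows that $P(z)$ is convex in $\ln z$. So $G$ is convex in $\ln z$, and it is differentiable because the monotone difference quotients are dominated. Since $\sqrt z/C\le G(z)$ for large $z$ and $0\le G(z)\le z$, the derivative $zG'(z)$ increases continuously from $0$ to $\infty$. The maximum in (3) is therefore attained, at a solution of $zG'(z)=1/s$. The function $I(s)-\ln s$ is finite and convex, so $I$ is continuous.

With $c=sz$, definition (3) becomes

$$
I(s)=\max_{c>0}\big[1+\ln c-c+c\,H(c/s)\big]. \tag{18}
$$

Taking $c=1$ gives $I(s)\ge H(1/s)>0$. If $c_s$ is a maximizer, then also $I(s)\le c_sH(c_s/s)$. The bracket is concave in $\ln c$ and tends to $1+\ln c-c$ as $s\to\infty$, so $c_s\to1$. By (11) and (17), condition (A) then implies $I(s)\sim W(1/s)$.

### Examples

For positions uniform on $[0,1]$, the case simulated in [2], problem (2) is a square well. Its solution is

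$$
z=k^2/\cos^2(k/2),\qquad P=2k\tan(k/2),\qquad 0<k<\pi .
$$

For the position density $\frac12\cosh^{-2}x$, the ground state is $\cosh^{-P/2}x$ and $P(z)=\sqrt{1+2z}-1$. The maximum in (3) can then be evaluated in closed form:

$$
I(s)=\begin{cases}\operatorname{arsinh}(1/s)+s-\sqrt{1+s^2}, & \phi\text{ uniform on }[0,1],\\[4pt] (1+2s)\ln\!\big(1+\tfrac1{2s}\big)-1, & \phi(v)=e^{-v},\ v>0.\end{cases} \tag{19}
$$

For large $s$ these behave as $b/s$, with $b=\frac12$ and $b=\frac14$, in agreement with (1). For small $s$ they behave as $-\ln(e\kappa s)$, with $\kappa=\frac12$ and $\kappa=2$.

## 3. Distribution of the ordering time

We first let the number of particles be a Poisson variable $\mathcal N$ of mean $\nu$. With $F_0=F_1=1$, set

$$
\Pi(\nu,T)=\langle F_{\mathcal N}(T)\rangle=e^{-\nu}\sum_{n\ge0}\frac{\nu^n}{n!}F_n(T).
$$

The central estimate, proved in Appendix B, is the following.

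**Proposition.** *Let $\nu\to\infty$. Suppose either that $\nu/T$ has a limit in $(0,\infty)$, or that $\nu/T\to0$ and (A) holds. Then*

$$
-\ln\Pi(\nu,T)\sim\nu H(\nu/T). \tag{20}
$$

We now return to a fixed number of particles. Removing a line cannot increase $T_{\rm o}$, so $F_n$ is non-increasing in $n$. This gives

$$
F_N\,{\rm Prob}[\mathcal N\le N]\le\Pi\le F_N+{\rm Prob}[\mathcal N<N]. \tag{21}
$$

### Times of order $N$

Let $T/N\to s\in(0,\infty)$. Put $Z_N(c)=\sum_n(cN)^nF_n(T)/n!$ and $g(c)=sG(c/s)$. By (15) and (20), $N^{-1}\ln Z_N(c)\to g(c)$ for each $c>0$. Keeping only the term $n=N$ gives $F_N\le N!\,(cN)^{-N}Z_N(c)$. Optimizing over $c$, we get

$$
\limsup N^{-1}\ln F_N(T)\le-I(s).
$$

For the opposite bound, fix $\varepsilon\in(0,1)$ and choose $c$ with $cg'(c)=1+\varepsilon$. This $c$ stays in a compact subset of $(0,\infty)$ as $\varepsilon\to0$. Give each $n$ a probability proportional to its term in $Z_N(c)$. The average of $e^{\theta n}$ is then $\exp\{N[g(ce^\theta)-g(c)]+o(N)\}$. Chernoff's inequality, with small $\theta$ of either sign, shows that $n/N\to1+\varepsilon$ in probability.

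Consequently some term with $n=yN$ and $1\le y\le1+2\varepsilon$ is at least $Z_N(c)e^{-o(N)}$. Since $F_N\ge F_n$, Stirling's formula gives

$$
\frac{\ln F_N}N\ge g(c)-y\ln c+y\ln y-y-o(1)\ge-I(s)-2\varepsilon|1+\ln c|-o(1).
$$

Letting $\varepsilon\to0$ proves (i).

### Longer times

Assume (A), let $T/N\to\infty$, and put $x_N=NW(N/T)=o(N)$. By (11), (17) and (20), for fixed $c>0$,

$$
\text{all limit points of }\ -\ln\Pi(cN,T)/x_N\ \text{ lie between }c\text{ and }c^2. \tag{22}
$$

To prove (6) it suffices, by passing to subsequences, to treat two cases.

Suppose first that $x_N$ is bounded away from zero, and use (21) with $\nu=cN$. For $c<1$ it gives $-\ln F_N\ge-\ln\Pi-o(1)$. For $c>1$, ${\rm Prob}[\mathcal N<N]$ is exponentially small in $N$ while $\Pi=e^{-o(N)}$, so $-\ln F_N\le-\ln\Pi+o(1)$. Letting $c\to1$ in (22) yields (6).

Suppose next that $x_N\to0$, and write $q_n=1-F_n(T)$. For $c>1$,

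$$
1-\Pi\ge q_N\,{\rm Prob}[\mathcal N\ge N]=q_N\,[1-o(1)].
$$

If two of $n>N$ lines meet after time $T$, a random subset of $N$ lines contains that pair with probability $N(N-1)/[n(n-1)]$. Thus $q_n\le q_N\,n(n-1)/[N(N-1)]$. For $c<1$ this gives

$$
1-\Pi\le q_N\Big[1+\frac{c^2N}{N-1}\,{\rm Prob}[\mathcal N>N-2]\Big]=q_N\,[1+o(1)].
$$

Letting $c\to1$ in (22) gives $q_N\sim x_N$, which is again (6).

Finally, every sequence $T_N\ge\varepsilon N$ has a subsequence along which $T_N/N$ converges in $[\varepsilon,\infty]$. The ratio in (5) tends to $1$ along it. For a finite limit this follows from (i), and for an infinite limit from (6) and $I(s)\sim W(1/s)$. This proves (ii).

## 4. Limit laws

### Proof of (iv)

If $b_\alpha<\infty$, then $w(p)/\min(1,p^\alpha)$ lies between two positive constants, so (A) holds. Dominated convergence gives $W(r)\sim b_\alpha r^\alpha$. By (6),

$$
-\ln F_N(T)\sim b_\alpha N^{1+\alpha}/T^\alpha\qquad\text{whenever }T/N\to\infty, \tag{23}
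$$

and this contains (8).

Now let $b_\alpha=\infty$ and $T=\tau N^{1+1/\alpha}$. Let $\Phi$ be the distribution function of the velocities and $Q$ its quantile function. We use the lower bound in (B.1), which needs no density, with $\nu=N$ and $L=1$.

For $0<u<1-1/N$, the interval $J_u=(Q(u),Q(u+1/N)]$ contains exactly two velocities with probability $1/(2e)$. Given this, the two are independent and identically distributed. Cutting $J_u$ into $\lceil|J_u|/d\rceil$ equal pieces shows that they are closer than $d$ with probability at least $\frac12\min(1,d/|J_u|)$. Taking $d=D/T$, we find that the two lines meet after time $T$ with probability at least $\frac12w(1/(T|J_u|))$. Hence

$$
-\ln\Pi(N,T)\ge\frac1{4e}\int_0^{1-1/N}N\,w\Big(\frac1{T|J_u|}\Big)\,du. \tag{24}
$$

The quantity $1/(N|J_u|)$ is a difference quotient of $\Phi$. By the differentiation theorem for monotone functions [11], it converges for almost every $u$ to $\Phi'(Q(u))\in(0,\infty]$. This derivative equals the density on the absolutely continuous part of the velocity law, and equals $+\infty$ on the singular part. By Fatou's lemma, the lower limit of the right side of (24) is at least

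$$
\frac a{4e\,\tau^\alpha}\int_0^1\Phi'(Q(u))^\alpha\,du=\frac{b_\alpha}{4e\,\tau^\alpha}=\infty .
$$

Since ${\rm Prob}[\mathcal N\le N]\to\frac12$, inequality (21) gives $F_N(T)\to0$.

### Proof of (v)

Along sequences with $T/N$ bounded, both terms in (9) tend to zero, by (i), monotonicity in $T$ and $W>0$. Along sequences with $T/N\to\infty$, their logarithms are asymptotically equivalent by (6), so their difference tends to zero. This proves (9).

Let $\mathcal E$ be a standard exponential variable, with $V$, $D$ and $\mathcal E$ independent. Then $W(1/s)$ is the probability that $\phi(V)D/\mathcal E$ exceeds $s$. Thus (9) says that $T_{\rm o}/N$ behaves as the maximum of $N$ independent copies of this variable.

We apply Gnedenko's theorem [12]. For a law unbounded above, the maximum has a Fréchet limit of index $\beta>0$ exactly when the tail is regularly varying with index $-\beta$. The only other possible limit is of Gumbel type, and it requires a rapidly varying tail. The inequality $W(r/2)\ge W(r)/2$ excludes both this case and $\beta>1$. This proves (v).

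### Heavy-tailed positions

Let ${\rm Prob}[|X|>x]\sim a_0x^{-\alpha}$ with $0<\alpha\le1$. Then ${\rm Prob}[D>x]\sim a_0x^{-\alpha}$, and the behaviour of $w$ follows from $w(p)=\int_0^\infty pe^{-px}\,{\rm Prob}[D>x]\,dx$.

For $\alpha=1$ one has $w(p)\sim a_0\,p\ln(1/p)$. If $\phi\in L^2$, then $W(r)\sim w(r)\int\phi^2$, and (6) gives

$$
F_N(\tau N^2\ln N)\to\exp\Big(-\frac{a_0}\tau\int\phi^2\Big).
$$

With $a_0=2/\pi$ this agrees with the Cauchy case of [3, Theorem 6].

For $\alpha<1$ one has $w(p)\sim a_0\Gamma(1-\alpha)p^\alpha$, and (iv) gives

$$
F_N\big(\tau N^{1+1/\alpha}\big)\to\exp\Big(-\frac{a_0\Gamma(1-\alpha)}{\tau^\alpha}\int\phi^{1+\alpha}\Big). \tag{25}
$$

This contradicts the scale $N^{2/\alpha}$ stated in Theorem 5 of the arXiv version of [3].

The discrepancy can be checked directly. Suppose $\phi\le\phi_{\max}$. A spacing of $N$ uniform points in $[0,1]$ is smaller than $d$ with probability at most $Nd$. So (10) and a union bound give

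$$
1-F_N(T)\le N\big\langle\min(1,N\phi_{\max}D/T)\big\rangle\le2N\,w(N\phi_{\max}/T).
$$

At $T=\tau N^{2/\alpha}$ the right side is $O(N^{\alpha-1})$, which tends to zero. The scale $N^{2/\alpha}$ is what one gets by treating the $\binom N2$ crossing times as independent. It would require an initial separation of order $N^{2/\alpha}$, whereas the largest separation is of order $N^{1/\alpha}$.

## 5. Concluding remarks

A single function $I$ connects the probability $1/N!$ that the gas starts out ordered with the Fréchet law and its power-law tail. The universal form (23) holds throughout $T\gg N$, far below the typical value of $T_{\rm o}$. At times of order $N$, where the rods in (10) fill a finite fraction of velocity space, the full shapes of $\psi$ and $\phi$ matter. A second universal form (7), with the single parameter $\kappa$, appears for $1\ll T\ll N$.

Two questions are not settled here. Our results concern $\ln F_N$, so they do not give the subexponential prefactor at times of order $N$. Also, when $\phi$ is so singular that (A) fails, result (i) still holds and (iv) shows that the usual scale is too small, but the limit law remains to be found.

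## Appendix A. The homogeneous gas

Consider a Poisson process of points $(t,x)$ with intensity $dt\,\psi(dx)$ on $[0,L]\times\mathbb R$, and fix $\rho>0$. Call a configuration *ordered* if $t+\rho x$ is non-decreasing in $t$ along its points. Call it *confined* if all values of $t+\rho x$ lie in $[0,L]$. Put

$$
f_L(\rho)=-\ln{\rm Prob}[\text{ordered}],\qquad f_L^{\rm c}(\rho)=-\ln{\rm Prob}[\text{ordered and confined}].
$$

The empty configuration shows that $0\le f_L\le f_L^{\rm c}\le L$.

**Lemma.** *One has $f_L(\rho)\le Lh(\rho)\le f^{\rm c}_L(\rho)$. Both $f_L/L$ and $f_L^{\rm c}/L$ tend to $h(\rho)$ as $L\to\infty$. For each fixed $L$,*

$$
\limsup_{\rho\to0}\frac{f_L^{\rm c}(\rho)-f_L(\rho)}{w(\rho)}\le4. \tag{A.1}
$$

*Proof.* A subset of an ordered configuration is ordered, so $f_L$ is superadditive in $L$. Ordered and confined configurations on adjacent intervals combine into an ordered and confined one, so $f^{\rm c}_L$ is subadditive.

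The points that violate confinement form an independent Poisson process of mean $\langle\min(\rho|X|,L)\rangle$. Hence

$$
f_L^{\rm c}-f_L\le\langle\min(\rho|X|,L)\rangle=o(L).
$$

By Fekete's lemma, $f_L/L$ and $f_L^{\rm c}/L$ have a common limit $h_*$, and $f_L\le Lh_*\le f_L^{\rm c}$.

To identify $h_*$, set $X_0=X_{n+1}=0$ and

$$
S_n=\sum_{i=0}^n(X_i-X_{i+1})_+=\frac12\sum_{i=0}^n|X_i-X_{i+1}|.
$$

With $t_0=0$ and $t_{n+1}=L$, a configuration of $n$ points is ordered and confined exactly when $t_{i+1}-t_i\ge\rho(X_i-X_{i+1})_+$ for $0\le i\le n$. Integrating over $t_1<\dots<t_n$ gives

$$
e^{L-f_L^{\rm c}}=1+\sum_{n\ge1}\frac{\langle(L-\rho S_n)_+^n\rangle}{n!}. \tag{A.2}
$$

The Laplace transform of (A.2) in $L$, at $q>0$, is

$$
\frac1q+\sum_{n\ge1}\frac{\langle e^{-q\rho S_n}\rangle}{q^{n+1}}=\frac1q+\sum_{n\ge1}\frac{(\chi,K_{q\rho}^{\,n-1}\chi)}{q^{n+1}},\qquad\chi(x)=e^{-q\rho|x|/2}.
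$$

The function $\chi$ has positive overlap with the leading eigenfunction, so the series converges exactly when $\lambda(q\rho)<q$. By (14), this means $q>P(\rho)/\rho$. The abscissa of convergence also equals the growth rate $1-h_*$ of (A.2). Hence $h_*=h(\rho)$.

Finally, if a configuration is ordered but not confined, then its first point has $t+\rho x<0$ or its last point has $t+\rho x>L$. By (13),

$$
e^{-f_L}-e^{-f_L^{\rm c}}\le\langle1-e^{-\rho X_-}\rangle+\langle1-e^{-\rho X_+}\rangle\le4w(\rho).
$$

Since $f_L^{\rm c}(\rho)\to0$ as $\rho\to0$, this gives (A.1). ∎

Setting $L=\rho\ell$ in (A.2) shows that

$$
P(\rho)=\lim_{\ell\to\infty}\frac1\ell\ln\Big[1+\sum_{n\ge1}\frac{\rho^n}{n!}\langle(\ell-S_n)_+^n\rangle\Big].
$$

Thus $P$ is the pressure of the rods, and it is convex in $\ln\rho$.

## Appendix B. Proof of the Proposition

### Decomposition into cells

The points $(v,x)$ form a Poisson process of intensity $\nu\phi(v)\,dv\,\psi(dx)$. A set of points is ordered if $v+x/T$ is non-decreasing in $v$, and $\Pi$ is the probability that the whole process is ordered.

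Fix $L\ge1$, and put $r=\nu/T$ and $\delta=L/\nu$. Extend the quantile function by $Q(u)=-\infty$ for $u\le0$ and $Q(u)=+\infty$ for $u\ge1$. For $-\delta<u<1$ define the cell $J_u=(Q(u),Q(u+\delta)]$. It contains at most $L$ velocities on average.

Let $e^{-A(u)}$ be the probability that the points with $v\in J_u$ are ordered. Let $e^{-A^{\rm c}(u)}$ be the probability that they are ordered and confined, meaning that all their values of $v+x/T$ lie in the closure of $J_u$. Then $0\le A\le A^{\rm c}\le L$.

For each $\theta\in(-\delta,0]$, the cells $J_{\theta+j\delta}$, $j\ge0$, partition the line and carry independent processes. The whole process can be ordered only if every cell is ordered, and it is ordered if every cell is ordered and confined. Taking logarithms and averaging over $\theta$ gives

$$
\frac1L\int_{-\delta}^1A(u)\,du\ \le\ -\frac{\ln\Pi}\nu\ \le\ \frac1L\int_{-\delta}^1A^{\rm c}(u)\,du. \tag{B.1}
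$$

This holds for every velocity law without atoms.

Put $k(u)=\phi(Q(u))$ on $(0,1)$ and $k=0$ elsewhere. The map $Q$ carries Lebesgue measure on $(0,1)$ to $\phi\,dv$. So for almost every $u\in(0,1)$, we have $0<k(u)<\infty$ and $Q(u)$ is a Lebesgue point of $\phi$. Under (A) we may take it to be a Lebesgue point in the $L^{1+\alpha}$ sense.

For such $u$, use the variable $t=\nu k(u)[v-Q(u)]$. The cell becomes an interval $(0,\ell_u]$ carrying some intensity $\sigma_u(t)\,dt$ of total mass $L$, and the quantity to be ordered becomes $t+rk(u)x$. As $\nu\to\infty$, the Lebesgue point property gives

$$
\ell_u\to L,\qquad\sigma_u\to\mathbf 1_{[0,L]}\quad\text{in }L^1,\text{ and under (A) also in }L^{1+\alpha}. \tag{B.2}
$$

### The case $r\to r_0\in(0,\infty)$

By (B.2), the process in the cell converges in total variation to the process of Appendix A. In the latter, the values $t+r_0k(u)x$ are almost surely distinct and differ from $0$ and $L$. Hence $A(u)\to f_L(r_0k(u))$ and $A^{\rm c}(u)\to f_L^{\rm c}(r_0k(u))$.

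Apply bounded convergence in (B.1), first as $\nu\to\infty$ and then as $L\to\infty$. By the Lemma, both bounds tend to $\int_0^1h(r_0k)\,du=H(r_0)$. Since $H$ is continuous and positive, (20) follows.

### The case $r\to0$

Now $H(r)$ is of order $w(r)$, which tends to zero, so all errors must be small compared with $w(r)$. Constants that may depend on $L$ are written $C_L$.

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator, which is bounded on $L^{1+\alpha}$ [13]. For non-negative functions $f$ and $g$, put

$$
B_\rho(f,g)=\iint f(t)\,g(t')\,{\rm Prob}\big[\rho D>|t-t'|\big]\,dt\,dt'.
$$

In a process of intensity $f$, the mean number of pairs that violate the order is $\frac12B_\rho(f,f)$. If $\|g\|_1\le2L$, the integral over $t'$ is at most

$$
\big\langle\min\big(2L,\,2\rho D\,\mathcal Mg(t)\big)\big\rangle\le4L\,w\big(\rho\,\mathcal Mg(t)\big).
$$

Inequality (12) and Hölder's inequality then give

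$$
B_\rho(f,g)\le C_L\,w(\rho)\,\big(\|f\|_1+\|f\|_{1+\alpha}\|g\|_{1+\alpha}^\alpha\big). \tag{B.3}
$$

**Step 1: comparison with homogeneous cells.** Fix $u$ as in (B.2). Put $\Lambda=\max(\sigma_u,\mathbf 1_{[0,L]})$ and $\Delta=|\sigma_u-\mathbf 1_{[0,L]}|$. Couple the cell with the homogeneous process so that they share the points of intensity $\Lambda-\Delta$. The unshared points form an independent process of intensity $\Delta$.

One process can be ordered and the other not only if there is an unshared point and the union contains a violating pair. That pair either contains an unshared point or consists of shared points. With $\rho=rk(u)$, we get

$$
\big|e^{-A(u)}-e^{-f_L(\rho)}\big|\le B_\rho(\Delta,\Lambda)+\|\Delta\|_1B_\rho(\Lambda,\Lambda)=o(w(r)),
$$

by (B.2), (B.3) and (11). Both probabilities are at least $e^{-L}$, so $A(u)-f_L(rk(u))=o(w(r))$ for almost every $u$.

To integrate this estimate, apply (B.3) to an arbitrary cell in the variable $t=\nu v$. Here $\rho=r$ and the intensity is $\phi(t/\nu)$, so

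$$
A(u)\le e^L\big(1-e^{-A(u)}\big)\le C_L\,w(r)\Big[1+\frac1\delta\int_u^{u+\delta}k^\alpha\Big].
$$

Since $\int k^\alpha=\int\phi^{1+\alpha}<\infty$, these moving averages converge in $L^1$. The functions $A/w(r)$ are therefore uniformly integrable. By the Lemma, (12) and (16), we also have

$$
f_L(rk)\le Lh(rk)\le CL\,w(r)\,(1+k^\alpha). \tag{B.4}
$$

Vitali's convergence theorem now gives

$$
\int_{-\delta}^1A\,du=\int_0^1f_L(rk)\,du+o(w(r)). \tag{B.5}
$$

**Step 2: the finite size of the cells.** By the Lemma, $0\le Lh-f_L\le f^{\rm c}_L-f_L$. We use (A.1), (12) and the reverse Fatou lemma, with the domination (B.4), to obtain

$$
\limsup\frac1{w(r)}\Big|LH(r)-\int_0^1f_L(rk)\,du\Big|\le C\int_0^1(1+k^\alpha)\,du. \tag{B.6}
$$

The right side does not depend on $L$.

**Step 3: the cost of confinement.** Put $m(u)=\mathcal M\phi(Q(u))$ on $(0,1)$ and $m=0$ elsewhere. Then $\int m^\alpha=\int\phi\,(\mathcal M\phi)^\alpha<\infty$ by Hölder's inequality.

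If a cell is ordered but not confined, then its slowest point has $v+x/T<Q(u)$ or its fastest point has $v+x/T>Q(u+\delta)$. The position $X$ of the slowest point is independent of the velocities. Given $X$, the first event requires a velocity in $(Q(u),Q(u)+X_-/T)$, which has probability at most $1-e^{-rm(u)X_-}$. The second event is bounded in the same way, and an infinite endpoint contributes nothing. By (12) and (13),

$$
e^{-A(u)}-e^{-A^{\rm c}(u)}\le w(r)\,Y(u),\qquad Y(u)=C\big[1+m(u)^\alpha+m(u+\delta)^\alpha\big].
$$

It follows that $A^{\rm c}-A\le e^{A^{\rm c}}w(r)\,Y$.

Since $e^{A^{\rm c}}\le e^L$, this bound and (B.5) give $\int A^{\rm c}\,du\to0$. So $e^{A^{\rm c}}\to1$ in measure, while remaining bounded. The functions $Y$ are uniformly integrable, and therefore

$$
\limsup\frac1{w(r)}\int_{-\delta}^1(A^{\rm c}-A)\,du\le C\int_0^1(1+2m^\alpha)\,du. \tag{B.7}
$$

Again the right side does not depend on $L$.

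Inserting (B.5)–(B.7) into (B.1), we find

$$
\limsup\frac1{w(r)}\Big|-\frac{\ln\Pi}\nu-H(r)\Big|\le\frac CL .
$$

Here $L$ is arbitrary, and $H(r)/w(r)$ is bounded away from zero as $r\to0$. This proves (20). ∎

## Appendix C. Short times

Assume (B), and let $T\to\infty$ with $T/N\to0$. We bound $F_N$ by decomposing the plane into rectangles, in the spirit of [4]. The difference is that the joint law of $(V,X+TV)$ now changes with $N$.

### Upper bound

Let $\xi_i$ be the distribution function of $\psi$ evaluated at $X_i$. The $\xi_i$ are uniform on $[0,1]$, and $(\xi_i-\xi_j)_+\le\psi_{\max}(X_i-X_j)_+$. So $T_{\rm o}\le T$ implies that $y=\xi+\psi_{\max}Tv$ is non-decreasing in $v$.

Cut the velocity axis into intervals of length $\eta\le1$, with $\phi$-masses $m_j$. Within one of them, $y$ ranges over an interval of length $d=1+\psi_{\max}T\eta$, and its conditional density given $v$ is at most $1$. Requiring order only within each interval gives

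$$
e^\nu\,\Pi(\nu,T)\le\prod_j\sum_{n\ge0}\frac{(\nu m_jd)^n}{(n!)^2}\le\exp\Big(2\sum_j\sqrt{\nu m_jd}\Big)=e^{2\sqrt{\nu B}}.
$$

Here $B=(\psi_{\max}T+1/\eta)\big(\int\sqrt{\phi_\eta}\big)^2$, and $\phi_\eta$ is $\phi$ averaged over each interval. Keeping the $N$th term on the left and choosing $\nu=N^2/B$, we get

$$
F_N(T)\le N!\,(e^2B/N^2)^N=e^{o(N)}B^N/N!\,.
$$

As $\eta\to0$, $\phi_\eta\to\phi$ in $L^1$. The second moments of $\phi_\eta$ are bounded, so the Cauchy–Schwarz inequality gives $\int_{|v|>R}\sqrt{\phi_\eta}\le CR^{-1/2}$, and the same holds for $\phi$. Hence $\int\sqrt{\phi_\eta}\to\int\sqrt\phi<\infty$. Letting $N\to\infty$ and then $\eta\to0$ gives the upper bound in (7).

### Lower bound

Fix $c<\psi_{\max}$. By almost everywhere continuity, the density of $\psi$ is at least $c$ on some interval $[x_0-\eta,x_0+\eta]$. Cover $[-R,R]$ by $l=O(T)$ consecutive intervals $J_j$ of length $\eta/T$, with $\phi$-masses $m_j$.

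In the variables $(v,y)=(v,x+Tv)$, the rectangles $J_j\times(x_0+TJ_j)$ form an increasing chain. Each has height $\eta$, and on each the joint density is at least $c\,\phi(v)$. Requiring all points to lie in these rectangles, and to be ordered within each, gives

$$
F_N(T)\ge N!\sum_{n_1+\dots+n_l=N}\ \prod_j\frac{(c\eta m_j)^{n_j}}{(n_j!)^2}\ \ge\ \frac1{N!}\binom{N+l-1}{N}^{-1}\Big(\sum_j\sqrt{c\eta m_j}\Big)^{2N}.
$$

The second step uses the Cauchy–Schwarz inequality and the multinomial theorem. The binomial coefficient is $e^{o(N)}$ because $l=o(N)$. Also $\sqrt{\eta m_j}\ge\sqrt T\int_{J_j}\sqrt\phi$. Letting $N\to\infty$, and then $R\to\infty$ and $c\to\psi_{\max}$, completes the proof of (7).

### Matching with $I$

Given $s_j\to0$, use (i) to choose $N_j\ge j/s_j$ such that $|N_j^{-1}\ln F_{N_j}(s_jN_j)+I(s_j)|\le1/j$. Applying (7) along this sequence gives $I(s_j)+\ln(e\kappa s_j)\to0$, which is the stated behaviour of $I$.

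If $T\to\infty$ and $T/N\to0$, then $-\ln F_N(T)$ and $NI(T/N)$ both equal $N\ln(N/T)+O(N)$, so their ratio tends to $1$. If $T\ge1$ stays bounded, then $1/N!\le F_N(T)\le F_N(\ln N)$ for large $N$, and both quantities are asymptotic to $N\ln N$. Together with (ii), this covers a subsequence of every sequence $T_N\ge1$, and completes the proof of (iii). ∎
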